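\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\Od}{Od}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Fox colorings of random petal knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal{K}_N$ be a random knot with $N$ petals in the Petaluma model. Given an odd prime $p$, how likely is $\mathcal{K}_N$ to be $p$-colorable? We prove that this probability converges to $1-\prod_{i\ge1}(1-p^{1-2i})$. In particular, about $36.1\%$ of large petal diagrams are tricolorable. More generally, we find the joint limit law of any finite collection of Sylow subgroups of the first homology of the double branched cover of $\mathcal{K}_N$. They are asymptotically independent, and each is distributed like the cokernel of a large Haar random symmetric $p$-adic matrix.
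\end{abstract}

\section{Introduction}

Petal diagrams encode a knot by a single permutation. Let $N$ be odd, and label $2N$ equally spaced points of a circle by $1,\dots,2N$. A knot is obtained as follows:
\begin{enumerate}[\hspace{30pt}(a)]
\item For each $j\in[N]=\{1,\dots,N\}$, draw the diameter joining $j$ and $N+j$;
\item Lift the diameters to $N$ different heights;
\item For each $i\in[N]$, join the endpoints $2i-1$ and $2i$ by a small arc outside the circle, called a petal.
\end{enumerate}
Every knot arises in this way~\cite{adams}. If the order of the heights is uniformly random, we get the random knot $\mathcal{K}_N$. This is the Petaluma model of Even-Zohar, Hass, Linial and Nowik~\cite{ehln1}. They studied the moments of its finite type invariants, and later proved that the probability of each fixed knot type tends to zero~\cite{ehln2}. See~\cite{survey} for a survey of random knots.

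A Fox coloring with values in a ring $R$ assigns an element of $R$ to each arc of a knot diagram, so that at each crossing the two under-arcs add up to twice the over-arc. A knot is $p$-colorable if it has a non-constant coloring with values in $\FF_p$. Let $H_N$ be the first integral homology group of the double cover of $S^3$ branched along $\mathcal{K}_N$. This is a finite group whose order is odd and equals the determinant of the knot. For odd $Q$, the $\ZZ/Q\ZZ$-valued colorings modulo the constant ones form a group isomorphic to $\Hom(H_N,\ZZ/Q\ZZ)$, see~\cite{przytycki}. Henrich and Truax~\cite{ht} gave an algorithm for the determinant of a petal diagram, and estimated by sampling the proportion of $p$-colorable petal diagrams for $p\le 23$, as well as the proportion of those which are not colorable for any $p$. To our knowledge, it was not known whether any of these proportions converges.

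There is a natural candidate for the limit. For a finite abelian $p$-group $G$, let
\[
\mu_p(G)=\frac{\#\{\text{perfect symmetric pairings }G\times G\to\mathbb{Q}/\ZZ\}}{|G|\,|\Aut(G)|}\prod_{i=1}^\infty(1-p^{1-2i}).
\]
Clancy, Kaplan, Leake, Payne and Wood~\cite[Theorem 2 and Section 1.2]{cklpw} proved that $\mu_p$ is a probability measure, and that the cokernel of a Haar random symmetric $t\times t$ matrix over $\ZZ_p$ converges in distribution to $\mu_p$ as $t\to\infty$. Wood~\cite{wood} extended this to symmetric matrices with independent entries. In topology, the corresponding law of the $p$-rank was found by Dunfield and Thurston~\cite{dt} for random Heegaard splittings, see also~\cite{sw}. Davis and Schlank~\cite{ds} computed average numbers of colorings for closures of random braids. These topological results concern a long random walk on a fixed group, which has time to equidistribute in each finite quotient. Nothing similar is available here: $H_N$ has a presentation matrix of size about $N\times N$, but it depends on only $O(N\log N)$ random bits. Moreover, the law $\mu_p$ does not hold for all random knots. For example, random planar diagrams have many local trefoils, each contributing a factor $3$ to the determinant, see~\cite{collision}.

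Theorem~\ref{thm1} and Theorem~\ref{thm2} below determine the limits for the Petaluma model. Let $H_{N,p}$ be the Sylow $p$-subgroup of $H_N$. All limits are taken along odd $N$.

\begin{theorem}\label{thm1}
Let $P$ be a finite set of odd primes, and for each $p\in P$, let $G_p$ be a finite abelian $p$-group. Then
\[
\lim_{N\to\infty}\PP(H_{N,p}\cong G_p\text{ for all }p\in P)=\prod_{p\in P}\mu_p(G_p).
\]
\end{theorem}

\begin{theorem}\label{thm2}
\begin{enumerate}[(a)]
\item For every odd prime $p$,
\[
\lim_{N\to\infty}\PP(\mathcal{K}_N\text{ is $p$-colorable})=1-\prod_{i=1}^\infty(1-p^{1-2i}).
\]
For $p=3,5,7$, the limits are approximately $0.3610$, $0.2067$ and $0.1454$.
\item With probability tending to $1$, the knot $\mathcal{K}_N$ is $p$-colorable for some $p$.
\end{enumerate}
\end{theorem}

We do not compute the moments of $H_N$. Instead, we prove that the colorings of $\mathcal{K}_N$ are equidistributed, even when a few coloring equations are dropped. Then we exchange a bounded number of randomly chosen pairs of consecutive heights. This does not change the law of the knot, but it turns $H_N$ locally into the cokernel of a symmetric matrix with almost independent entries. Exchanges of consecutive heights were already used in~\cite{ehln2} to prove anti-concentration for the Casson invariant. Treating structured and unstructured kernel vectors separately, and exposing a symmetric matrix corner by corner, are standard in random matrix theory, see~\cite{ctv,wood}.

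\section{Preliminaries}\label{secprelim}

Throughout, $Q>1$ is a fixed odd integer, $R=\ZZ/Q\ZZ$, and $r$ is a fixed nonnegative integer. Statements about $R$ also apply to $\FF_p$ for the primes $p\mid Q$. Implied constants may depend on $Q$, $r$ and on fixed small parameters. A quantity is \emph{negligible} if it is $O(N^{-C})$ for every $C$. Let $\tau_x(z)=2x-z$ be the reflection about $x$.

Let $K$ be a finite set of integers, and $a\in R^K$. For $U=\{i_1<i_2<\cdots\}\subset K$, we write
\[
a[U]=a_{i_1}-a_{i_2}+a_{i_3}-\cdots.
\]
For $T\subset K$, define $a^T\in R^{K\setminus T}$ by $a^T_j=a[T\cup\{j\}]$. If $j\in K$, and $i_1<\dots<i_t$ are the elements of $T$ less than $j$, let
\[
\varphi^T_j=\tau_{a_{i_1}}\cdots\tau_{a_{i_t}}(a_j)=2a[\{i_1,\dots,i_t\}]+(-1)^ta_j.
\]
Then
\begin{equation}\label{eqphi}
a[T\cup\{j\}]+a[T]=\varphi_j^T\qquad\text{for }j\notin T.
\end{equation}
Given an ordering $\sigma=(\sigma_1,\sigma_2,\dots)$ of $K$, we put
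\[
T_m=\{\sigma_1,\dots,\sigma_m\},\qquad f_m(a)=a[T_m],\qquad d_m(a)=f_{m+1}(a)-f_{m-1}(a).
\]
We call $d_m(a)$ the \emph{jump} at $m$. Note that $f_0=0$, and $a\mapsto(f_1(a),\dots,f_{|K|}(a))$ is a bijection.

\begin{lemma}\label{lemalt}
\begin{enumerate}[(a)]
\item If $U\cap T=\emptyset$, then $a[T\cup U]=a^T[U]$ for odd $|U|$, and $a[T\cup U]=a^T[U]+a[T]$ for even $|U|$.
\item Exchanging $\sigma_m$ and $\sigma_{m+1}$ replaces $f_m$ by $f_m\pm d_m$, and leaves the other $f_i$ unchanged. The sign depends only on whether $\sigma_m<\sigma_{m+1}$.
\item The alternating form
\[
\omega_K(a,a')=\sum_{m=0}^{|K|-1}\big(f_m(a)f_{m+1}(a')-f_{m+1}(a)f_m(a')\big)
\]
does not depend on $\sigma$. For distinct standard basis vectors, $\omega_K(e_i,e_j)=\pm1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $j\notin T$ is less than all the elements of $U$, then $\varphi_j^{T\cup U}=\varphi_j^T$. Thus \eqref{eqphi} and induction give $a[T\cup U]=\varphi^T[U]+(-1)^{|U|}a[T]$, which is (a). For $i<j$, part (a) gives $a[T\cup\{i\}]-a[T\cup\{j\}]=a[T\cup\{i,j\}]-a[T]$, which is (b). The terms of $\omega_K$ involving $f_m$ add up to $f_m(a)d_m(a')-d_m(a)f_m(a')$, so the exchange in (b) preserves $\omega_K$. To evaluate $\omega_K(e_i,e_j)$, put $i$ and $j$ last.
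\end{proof}

These formulas describe the Burau representation at $-1$ and its invariant form, see~\cite{gg}. For a set $D$ of even numbers, let
\begin{align*}
\Ev(\sigma,D)&=\{a\in R^K: f_m(a)=0\text{ for all even }m\notin D\},\\
\Od(\sigma)&=\{a\in R^K:f_m(a)=0\text{ for all odd }m\}.
\end{align*}
The form $\omega_K$ vanishes on $\Ev(\sigma,\emptyset)$ and on $\Od(\sigma)$.

Now let $\sigma$ list the diameters of $\mathcal{K}_N$ from the highest to the lowest. For $w=(w_1,\dots,w_{N-1})\in R^{N-1}$, put $w_0=w_N=0$, and define $\alpha,\beta\in R^N$ by
\[
\alpha_j=(-1)^{j-1}(w_j-w_{j-1}),\qquad \beta_j=w_j+w_{j-1}.
\]
Then
\begin{equation}\label{eqw}
\alpha[\{1,\dots,m\}]=w_m,\qquad\beta[\{1,\dots,m\}]=(-1)^{m-1}w_m.
\end{equation}
Computing $\omega_{[N]}$ with the increasing order, we get for any $w,w'$ that
\begin{equation}\label{eqiso}
\omega_{[N]}(\alpha,\alpha')+\omega_{[N]}(\beta,\beta')=0.
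\end{equation}
The elements of $\mathcal{S}=\{2,4,\dots,N-1\}$ are called \emph{sites}. For $D\subset\mathcal{S}$, let
\[
\mathcal{C}_R(D)=\{w\in R^{N-1}:\alpha\in\Ev(\sigma,D),\ \beta\in\Od(\sigma)\}.
\]

\begin{lemma}\label{lemcol}
We have $\mathcal{C}_R(\emptyset)\cong\Hom(H_N,R)$.
\end{lemma}
\begin{proof}
Pull the petals down, so that a vertical segment descends from each endpoint, and segments $2i-1$ and $2i$ are joined below all the diameters. Slide the segments along the circle onto a short arc, and look from outside this arc. We see the segments in the order $1,\dots,2N$, with the former diameters passing behind them. A coloring is determined by the colors $b_1,\dots,b_{2N}$ of the segments, and $b_{2i-1}=b_{2i}$. We remove the constant colorings by requiring $b_N=b_{N+1}=0$. Write $b^1_j=b_j$ and $b^2_j=b_{N+j}$ for $j\in[N]$. The conditions so far are
\begin{equation}\label{eqpetal}
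b^1_j=b^1_{j+1}\text{ for odd }j<N,\qquad b^2_j=b^2_{j+1}\text{ for even }j<N,\qquad b_1^2=b^1_N=0.
\end{equation}
Their solutions are exactly $b^1=(\alpha+\beta)/2$, $b^2=(\alpha-\beta)/2$, where $w\in R^{N-1}$.

Let $\Pi_m$ be the product of the reflections $\tau_{b_e}$ over the endpoints $e$ of the diameters in $T_m$, in increasing order. The diameter $j=\sigma_m$ passes under those segments between $j$ and $N+j$ which belong to $T_{m-1}$. If $\Pi$ is the product of their reflections, the coloring condition along $j$ is $b_{N+j}=\Pi^{-1}(b_j)$. This is equivalent to $\tau_{b_j}\Pi\tau_{b_{N+j}}=\Pi$, that is, to $\Pi_m=\Pi_{m-1}$. So we have a coloring if and only if each $\Pi_m$ is the identity. Finally, $\Pi_m$ is the translation by $2(b^1[T_m]+(-1)^mb^2[T_m])$.
\end{proof}

For example, the heights $(1,3,5,2,4)$ give $\sigma=(3,5,2,4,1)$. The equations reduce to $w_1=0$, $w_3=-w_2$, $w_4=2w_2$ and $3w_2=0$, as expected for the trefoil.

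A sequence of elements of $R$ is \emph{$\eta$-uniform} if the relative frequency of each element is within $\eta$ of $1/Q$. A set $D\subset\mathcal{S}$ is \emph{separated} if any two elements of $D\cup\{0,N\}$ differ by at least $N/\log N$. Most of the work goes into the next theorem.

\begin{theorem}\label{thmequi}
Fix $\eta>0$. Uniformly over separated sets $D$ with $|D|\le r$, the following holds with probability $1-o(1)$: If $w\in\mathcal{C}_R(D)$ is nonzero modulo each prime divisor of $Q$, then $(d_m(\alpha))_{m\in\mathcal{S}}$ is $\eta$-uniform.
\end{theorem}

We need two more elementary facts. First, if a homogeneous linear system with integer coefficients has $z_p$ solutions over $\FF_p$, then it has at most $\prod_{p^e\|Q}z_p^e$ solutions over $R$. Dropping an equation multiplies the number of solutions by at most $Q$. Second, let $\xi$ be the number of pairs $\{j,j+1\}$ in a uniformly random $k$-element subset of $[N]$. If $\lambda\ge1$ and $\lambda k\le N/2$, then
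\begin{equation}\label{eqpairs}
\EE\lambda^\xi\le\exp\Big(N\sum_{t\ge1}\lambda^t(k/N)^{t+1}\Big)\le\exp(2\lambda k^2/N).
\end{equation}
Indeed, expand $\lambda^\xi$ as a sum over sets of pairs, and split each set into maximal paths. A path of $t$ pairs has $t+1$ points.

\section{Equidistribution of the jumps -- The proof of Theorem~\ref{thmequi}}

The proof has three steps. First, we show that the systems of equations we consider have polynomially many solutions on average. Next, we use the Cauchy--Schwarz inequality to show that the jumps of a solution are either equidistributed or almost all zero. Finally, we exclude the second possibility by a first moment argument.

\subsection{A polynomial bound on the number of solutions}

\begin{lemma}\label{lempoly}
Let $K_1,\dots,K_s$ be sets of at most $N$ integers, with independent uniformly random orderings $\sigma^1,\dots,\sigma^s$. Let $W$ be a fixed subspace of $\bigoplus_i(\FF_p^{K_i}\oplus\FF_p^{K_i})$ on which the form $\sum_i\pm(\omega_{K_i}\oplus\omega_{K_i})$ vanishes, for some choice of signs. Let
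\[
Z=W\cap\bigoplus_i\big(\Ev(\sigma^i,\emptyset)\oplus\Od(\sigma^i)\big).
\]
Then $\EE\lambda^{\dim Z}\le(eN)^{s\lambda}$ for all $\lambda\ge1$.
\end{lemma}
\begin{proof}
We reveal the orderings one after the other, each from its last element to its first. Suppose that in the current set we know $T_m$, but not its ordering. Take the vectors of $W$ which satisfy the equations of the earlier sets, and the equations with index at least $m$ of the current set. Restrict them to $T_m$ and the later sets, and call the resulting space $W_m$. The form, with the current set replaced by $T_m$ and the earlier sets omitted, vanishes on $W_m$. Indeed, each omitted term in Lemma~\ref{lemalt}(c) involves two consecutive indices, and the equation at one of them makes that term zero.

Let $Z_m\subset W_m$ be the restriction of $Z$. The kernel of the next restriction consists of vectors supported on the two coordinates of $\sigma_m$. By the equation with index $m$, one of these two coordinates vanishes. Which one it is depends only on the parity of $m$. So the dimension drops by at most one, and it drops only if $W_m$ contains the basis vector $e_{\sigma_m}$ of the other summand. Since $\omega_{T_m}(e_i,e_j)\ne0$ for $i\neq j$, at most one element of $T_m$ has this property. Given the past, $\sigma_m$ is uniform in $T_m$. Therefore, each set contributes a factor at most $\prod_{m\le N}(1+(\lambda-1)/m)\le(eN)^\lambda$.
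\end{proof}

Let $\sigma,\sigma'$ be independent uniform orderings of a set of at most $N$ integers, and let $|D|\le r$. Apply Lemma~\ref{lempoly} to $W=\Ev(\sigma',\emptyset)\oplus\Od(\sigma')$. By the first fact above and H\"older's inequality, we have over $R$ that
\begin{equation}\label{eqdouble}
\EE\big(|\Ev(\sigma,D)\cap\Ev(\sigma',D)|\cdot|\Od(\sigma)\cap\Od(\sigma')|\big)^2\le N^{O(1)}.
\end{equation}

The next lemma shows that a fixed vector pays for each nonzero jump.

\begin{lemma}\label{lemjumps}
Fix $a\in\FF_p^K$, a parity, and sets $D,\mathcal{M}$ of indices. Let $\sigma$ be a uniform ordering of $K$, conditioned on the sets $T_m$, $m\in\mathcal{M}$. Consider the event that $f_m(a)=0$ for all $m\notin D$ of the given parity, and $d_m(a)\ne0$ for at least $t$ indices $m$ of this parity. Its probability is at most $C^{|D|+|\mathcal{M}|+1}(2/3)^{t/2}$, where $C$ is an absolute constant.
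\end{lemma}
\begin{proof}
For $m$ of the given parity, step $m$ reveals $\sigma_{m+1}$ and $\sigma_{m+2}$. Its \emph{pool} is $T_{m'}\setminus T_m$, where $m'$ is the least element of $\mathcal{M}\cup\{|K|\}$ exceeding $m$. The step is \emph{regular} if the pool has at least $4$ elements and $m,m+2\notin D$. All but $O(|D|+|\mathcal{M}|+1)$ steps are regular.

A regular step chooses two uniformly random elements of the pool. By Lemma~\ref{lemalt}(a), the equation at $m+2$ says that $a^{T_m}$ takes the same value on them. This value is $f_{m+1}(a)$. Call the step \emph{minor} if this value is taken on at most $2/3$ of the pool. Let $\theta_v$ be the frequency of $v$ in the pool. Then
\[
\frac32\sum_{\theta_v\le2/3}\theta_v^2+\sum_{\theta_v>2/3}\theta_v^2\le1.
\]
So the probability that the equations hold with at least $t'$ minor steps is at most $(2/3)^{t'}$.

Suppose that steps $m-2$ and $m$ are regular and not minor. By Lemma~\ref{lemalt}(a), the elements which had the value $f_{m-1}(a)$ before step $m-2$ keep this value. They form more than a third of the pool of step $m$. Hence $f_{m+1}(a)=f_{m-1}(a)$. Thus, apart from the first index, each nonzero jump is next to a minor or irregular step, and the bound follows.
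\end{proof}

\subsection{Solutions inside a window}

Let $k=2\lfloor N^{1/3}\rfloor$ and $L=\lceil\log N\rceil^4$. We say that $X\subset[k]$ is \emph{spread} for $a\in R^k$ if $|X|\ge L^2$, and for each prime $p\mid Q$, every interval on which $a$ is constant modulo $p$ contains at most $2|X|/L$ elements of $X$. Given a small $\varepsilon>0$, a set $T\subset[k]$ is \emph{typical} for $(a,X)$ if for each $v\in R$,
\[
|\{j\in X\setminus T:a_j^T=v\}|=(1\pm\varepsilon)\Big(1-\frac{|T|}k\Big)\frac{|X|}Q.
\]

\begin{lemma}\label{lemtypical}
If $X$ is spread for $a$, and $\varepsilon k\le m\le(1-\varepsilon)k$, then a uniform $m$-element set is typical except with negligible probability, uniformly in $a,X,m$.
\end{lemma}
\begin{proof}
At the cost of a factor $k+1$, we may put each element in $T$ independently with probability $m/k$. Then $|X\setminus T|$ is concentrated. By \eqref{eqphi} and Fourier inversion, it is enough to show that for each nontrivial character $\chi$ of $R$ and each fixed $\varepsilon'>0$,
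\[
\Big|\sum_{j\in X\setminus T}\chi(\varphi_j^T)\Big|\le\varepsilon'|X|
\]
except with negligible probability. Choose $p\mid Q$ such that $\chi(2x)\ne1$ whenever $x\not\equiv0\pmod p$.

The signs $\zeta_j=(-1)^{|T\cap[1,j)|}$ form a Markov chain with transition probabilities at least $\varepsilon$, and
\[
\varphi^T_{j+1}-\varphi^T_j=\zeta_{j+1}(a_{j+1}-a_j).
\]
Suppose that $a$ changes $t$ times modulo $p$ between $j$ and $j'>j$. Among the signs multiplying these changes, choose at least $t/2-1$ with pairwise non-adjacent indices in $[j+2,j'-1]$. Given all the other signs, the chosen ones are independent, and take each value with probability at least $\varepsilon^2$. So
\[
\big|\EE\,\mathbf{1}(j,j'\notin T)\chi(\varphi^T_{j'}-\varphi^T_j)\big|\le Ce^{-ct}.
\]
Split $[k]$ into $\sqrt L$ intervals $I$, each containing at most $2|X|/\sqrt L$ elements of $X$. Let $S_I=|\sum_{j\in (I\cap X)\setminus T}\chi(\varphi_j^T)|$. As $X$ is spread, $\EE S_I^2=O(|X|^2L^{-3/2})$, so $\sum_I\EE S_I=o(|X|)$. Changing $T$ outside $I$ changes $\varphi^T$ on $I$ by a map $x\mapsto\pm x+c$. Thus $S_I$ depends only on $T\cap I$, and the $S_I$ are independent. Hoeffding's inequality gives the failure probability $e^{-c\sqrt L}$.
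\end{proof}

Given an ordering $\sigma$ of $[k]$, consider the jumps $d_2(a),d_4(a),\dots,d_{k-2}(a)$. We say that $a$ is \emph{thin modulo $p$} if at most $L^3$ of them are nonzero modulo $p$. We say that $a$ is \emph{bad} if they are not $\eta$-uniform, and $a$ is not thin modulo any prime divisor of $Q$.

\begin{lemma}\label{lemtwo}
Let $\sigma,\sigma'$ be independent uniform orderings of $[k]$, and let $|D|\le r$. The probability that $\Ev(\sigma,D)\cap\Ev(\sigma',D)$ contains a vector which is bad for $\sigma$ is negligible.
\end{lemma}
\begin{proof}
Choose $\delta>0$ small in terms of $\eta$ and $Q$, and then $\varepsilon>0$ small in terms of $\delta$. Suppose that each $a$ in a fixed set $\mathcal{A}\subset R^k$ is equipped with a spread set $X(a)$, and with an event $\mathcal{B}_a$ which depends only on $\sigma$ and implies $a\in\Ev(\sigma,D)$. We claim that, up to a negligible error,
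\begin{equation}\label{eqclaim}
\PP\big(\exists a\in\mathcal{A}:\mathcal{B}_a\text{ holds},\ a\in\Ev(\sigma',D)\big)\le\sum_{a\in\mathcal{A}}\PP(\mathcal{B}_a)\,Q^{-|X(a)|/2}e^{C\varepsilon|X(a)|},
\end{equation}
where $C$ depends only on $Q$.

Call $m$ \emph{central} if it is even, $m\notin D$ and $\varepsilon k\le m\le(1-\varepsilon)k$. Let $T'_m$ be the initial segments of $\sigma'$. Fix a central $m$, and put
\[
g(a)=\PP(a\in\Ev(\sigma,D)),\qquad g'(a)=\PP(a\in\Ev(\sigma',D),\ T'_m\text{ is not typical for }(a,X(a))).
\]
By \eqref{eqdouble}, $\sum_ag(a)^2\le N^{O(1)}$. By the Cauchy--Schwarz inequality,
\[
g'(a)^2\le\PP(T_m'\text{ is not typical})\cdot\EE\big[\PP(a\in\Ev(\sigma',D)\mid T'_m)^2\big].
\]
Given $T'_m=T$, the map $a\mapsto(a|_T,a^T)$ is a bijection. By Lemma~\ref{lemalt}(a), the equations split into a system for $a|_T$ and a system for $a^T$, with independent orderings. Applying \eqref{eqdouble} to both, we get $\sum_a\PP(a\in\Ev(\sigma',D)\mid T'_m)^2\le N^{O(1)}$. So Lemma~\ref{lemtypical} shows that $\sum_{a\in\mathcal{A}} g'(a)^2$ is negligible, and hence so is $\sum_{a\in\mathcal{A}}g(a)g'(a)$. Thus, in \eqref{eqclaim} we may also require that $T'_m$ is typical for all central $m$.

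Now fix $a$, let $X=X(a)$, and condition on the times at which $\sigma'$ visits $X$. If the first and the last central sets are typical, then at least $(1/2-3\varepsilon)|X|$ of the pairs $\{\sigma'_{m+1},\sigma'_{m+2}\}$ with $m,m+2$ central meet $X$. In such a pair, reveal an element of $X$ last. The equation at $m+2$ prescribes the value of $a^{T'_m}$ on this element. When $T'_m$ is typical, the equation holds with conditional probability at most $(1+3\varepsilon)/Q$. This proves \eqref{eqclaim}.

For $p\mid Q$, the \emph{cells} of a vector $a\in\FF_p^k$ are the maximal intervals on which it is constant. Starting from $[k]$, keep deleting a largest remaining cell as long as it makes up more than a $1/L$ fraction of the remaining set. At most $1+L\log k$ cells are deleted. Let $X_p(a)$ be what remains. We consider three cases, the first two over $\FF_p$.

\emph{Case 1: $|X_p(a)|<L^2$.} Then $a$ has at most $2L^2$ cells, so there are $e^{O(L^2\log N)}$ such vectors. By Lemma~\ref{lemjumps}, the probability that one of them lies in $\Ev(\sigma,D)$ and is not thin is negligible.

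\emph{Case 2: $L^2\le|X_p(a)|\le(1-\delta)k$.} There are $e^{O(L\log^2N)}=e^{o(L^2)}$ choices for the deleted cells and the values of $a$ on them. Fix these. Then $X=X_p(a)$ is fixed, and it is spread for $a$. Let $n_i$ be the number of pairs $\{\sigma_{2j-1},\sigma_{2j}\}$ with exactly $i$ elements in $X$. Solving the equations in order, we see that at most $p^{n_2+r}=p^{(|X|-n_1)/2+r}$ of our vectors lie in $\Ev(\sigma,D)$. Reveal the partners of $\lfloor\delta|X|/4\rfloor$ elements of $X$ in turn, always taking an element which is still unmatched. Each partner is outside $X$ with conditional probability at least $\delta/2$. Hence $\EE p^{-n_1/2}\le e^{-c\delta^2|X|}$. By \eqref{eqclaim} over $\FF_p$, the probability that some vector of Case 2 lies in $\Ev(\sigma,D)\cap\Ev(\sigma',D)$ is negligible.

\emph{Case 3: $a\in R^k$, and $|X_p(a\bmod p)|>(1-\delta)k$ for all $p\mid Q$.} The intersection $X(a)$ of these sets has at least $(1-Q\delta)k$ elements, and it is spread for $a$. A vector of $\Ev(\sigma,D)$ is determined by its $k/2-1$ even jumps, by $f_1$, and by $(f_m)_{m\in D}$. By Hoeffding's inequality, for each $\sigma$, only $O(Q^{k/2}e^{-\eta^2k})$ of these vectors have jumps which are not $\eta$-uniform. So the right hand side of \eqref{eqclaim} is exponentially small in $k$, if $\mathcal{B}_a$ is the event that $a\in\Ev(\sigma,D)$ and $a$ is bad.

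Every $a\in R^k$ is in Case 3, or has a reduction in Case 1 or Case 2. The lemma follows.
\end{proof}

We return to the knot, and fix $D\subset\mathcal{S}$ with $|D|\le r$. A \emph{window} is an interval $(m_0,m_1]\subset(0,N]$ of length $k$, where $m_0$ and $m_1$ are even and not in $D$. Write
\[
T=T_{m_0},\qquad T'=T_{m_1},\qquad K=T'\setminus T,\qquad K'=[N]\setminus T',
\]
and let $\pi(w)=(\alpha^T|_K,\beta^T|_K)$. We identify $K$ with $[k]$ in the increasing way. Suppose that $\alpha[T]=0$. By Lemma~\ref{lemalt}(a), the equations of $\mathcal{C}_R(D)$ inside the window say that $\pi(w)\in\Ev(\tilde\sigma,\tilde D)\oplus\Od(\tilde\sigma)$. Here $\tilde\sigma$ is the induced ordering of $K$, and $\tilde D$ is the shifted part of $D$ inside the window. Moreover, the jumps of $\alpha$ inside the window are those of $\alpha^T|_K$. So we can speak of $w$ being thin or bad in a window.

\begin{lemma}\label{lemwindow}
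Except with negligible probability, no $w\in\mathcal{C}_R(D)$ is bad in any window.
\end{lemma}
\begin{proof}
Fix a window. Let $\mathcal{U}$ be the set of $w$ satisfying the equations of $\mathcal{C}_R(D)$ with index $m\le m_0$ or $m\ge m_1$. Given $T$ and $T'$, it is independent of $\tilde\sigma$. Put
\[
h(v)=\EE\big[|\{w\in\mathcal{U}:\pi(w)=v\}|\ \big|\ T,T'\big].
\]
Let $g(v)$ be the probability that $v\in\Ev(\tilde\sigma,\tilde D)\oplus\Od(\tilde\sigma)$ and the first component of $v$ is bad. The expected number of $w\in\mathcal{C}_R(D)$ which are bad in the window is $\EE\sum_vh(v)g(v)$.

The sum $\sum_vg(v)^2$ is at most the expected number of common solutions for two independent orderings, counted only on the event of Lemma~\ref{lemtwo}. It is negligible by that lemma, \eqref{eqdouble} and the Cauchy--Schwarz inequality. So it is enough to prove that $\EE\sum_vh(v)^2\le N^{O(1)}$.

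Let $\mathcal{U}'$ be a conditionally independent copy of $\mathcal{U}$, given $T$ and $T'$. We must bound the expected number of pairs $(w,w')\in\mathcal{U}\times\mathcal{U}'$ with $\pi(w)=\pi(w')$. It is enough to bound every fixed moment of this number over each $\FF_p$. Up to a constant factor, we may assume that $D=\emptyset$, and add the equations $\beta[T]=\beta[T']=0$ for both $w$ and $w'$.

Consider the space of all pairs $(w,w')$ such that $\pi(w)=\pi(w')$, and $\alpha[T]=\alpha[T']=\beta[T]=\beta[T']=0$ holds for both members. Map both members by
\[
w\mapsto(\alpha|_T,\beta|_T,\alpha^{T'},\beta^{T'}),
\]
and let $W$ be the image. On vectors $a$ with $a[T]=a[T']=0$, the form $\omega_{[N]}$ is the sum of $\omega_T$, $\omega_K$ and $\omega_{K'}$, evaluated on $a|_T$, $a^T|_K$ and $a^{T'}$. We use \eqref{eqiso} for both members and subtract. The terms $\omega_K$ cancel. Thus Lemma~\ref{lempoly} applies to $W$, with the four sets $T,K',T,K'$ and the signs $+,+,-,-$.

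It remains to bound the kernel of the map above. If $w$ is mapped to zero, then $\alpha_j=\beta_j=0$ for $j\in T$, so $w_{j-1}=w_j=0$ for these $j$. For $j\in K'$, Lemma~\ref{lemalt}(a) gives $\alpha[[N]\setminus\{j\}]=\beta[[N]\setminus\{j\}]=0$. By \eqref{eqw}, these two numbers are $w_{j-1}+w_j$ and $\pm(w_{j-1}-w_j)$, so again $w_{j-1}=w_j=0$. Therefore, $w$ is supported on $\{j:j,j+1\in K\}$. By \eqref{eqpairs}, all moments of the size of the kernel are bounded. H\"older's inequality completes the proof.
\end{proof}

\subsection{Excluding sparse colorings}

In this subsection we work over $\FF_p$, and $D$ is separated. We refer to the indices $m\in[N]$ of the ordering $\sigma$ as \emph{rows}. Given $w\in\mathcal{C}_{\FF_p}(D)$, let $b^1=(\alpha+\beta)/2$ and $b^2=(\alpha-\beta)/2$. The \emph{value} of row $m$ is
\[
y(m)=\big(f_m(b^1)+f_{m-1}(b^1),\ f_m(b^2)+f_{m-1}(b^2)\big)\in\FF_p^2.
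\]
The rows $m$ and $m+1$ with $m\in D$ are \emph{defective}. A \emph{segment} is a maximal interval of non-defective rows. A \emph{run} is a maximal subinterval of a segment on which $y$ is constant. If $m$ and $m+1$ are in the same segment, then $d_m(\beta)=0$ for even $m$, and $d_m(\alpha)=0$ for odd $m$. Thus,
\begin{equation}\label{eqchange}
y(m+1)-y(m)\text{ has the form $(x,x)$ for even $m$, and $(x,-x)$ for odd $m$.}
\end{equation}
We say that $w$ is \emph{sparse} if the number $s$ of runs is at most $N^{0.7}$, and at least $s/\log^{15}N$ runs have length at least $N^{0.3}$.

\begin{lemma}\label{lemthin}
Except with negligible probability, every $w\in\mathcal{C}_{\FF_p}(D)$ which is thin in all windows is sparse.
\end{lemma}
\begin{proof}
Let $y^\alpha(m)=f_m(\alpha)+f_{m-1}(\alpha)$. Its increments are the jumps of $\alpha$. Suppose that $y^\alpha$ has $s_0$ maximal intervals of constancy. There are at most $(Np)^{s_0}$ such sequences. Fix one, and condition on the sets $T_m$ at its changes. Then $\alpha$ is determined, since by Lemma~\ref{lemalt}(b), an exchange at a zero jump changes no $f_m(\alpha)$. Hence $\beta$ is determined. Apply Lemma~\ref{lemjumps} to $\beta$ with odd parity, and take a union bound. Except with negligible probability, for every $w\in\mathcal{C}_{\FF_p}(D)$, the vector $\beta$ has at most $s_0\log^2N$ nonzero jumps. Then $s=O(s_0\log^2N)$.

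Now let $w$ be thin in all windows. Then $y^\alpha$ changes $O(L^3)$ times in any $k/2$ consecutive rows. So $s_0=O(L^3N^{2/3})$, and $\Omega(s_0/L^3)$ of its intervals of constancy have length at least $N^{0.32}$. At least half of these meet only $O(L^3\log^2N)$ runs, and each of those contains a run of length at least $N^{0.3}$. As $L^3\log^2N=O(\log^{14}N)$, the lemma follows.
\end{proof}

Next, we read the diagram in the order of the diameters instead of the heights. Start with the values $y(m)$. At \emph{step} $j=1,\dots,N$, pick the row $m=\sigma^{-1}(j)$, output its current value, and reflect the values of all rows greater than $m$ about this output. The rows are picked in a uniformly random order. By \eqref{eqphi}, the output at step $j$ is $b(j)=(b_j^1,b^2_j)$.

By \eqref{eqpetal}, $b(j)$ and $b(j+1)$ agree in the first coordinate for odd $j$, and in the second one for even $j$. We say that \emph{link} $j$ \emph{tests} this coordinate, and denote the common entry by $x_j$. We put $x_0=x_N=0$. So the two entries of $b(j)$ are $x_{j-1}$ and $x_j$.

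The rows of a run keep a common value throughout the process. If two intervals of rows have constant values, then the difference of their values changes only by a sign, as long as no row between them is picked.

Let $M=\log^{C_0}N$, where $C_0$ is a large constant to be chosen later. Consider the scales $M,M^2,\ldots$ up to $N^{0.01}$. Their number is much larger than $\log\log N$. So for a sparse $w$, there is a scale $\rho\le N^{0.01}$ such that at least half of the runs of length at least $\rho$ have length at least $M\rho$. The \emph{plan} of $w$ consists of such a $\rho$, the runs $J_1,\dots,J_q$ of length at least $\rho$, and their initial values. Let $\ell_c=|J_c|$. The rows outside $J_1\cup\dots\cup J_q$ are \emph{wild}. We have $q\le N^{0.7}$, and the number of wild rows is less than
\[
n_*=2q\rho\log^{15}N.
\]
From now on, a plan means any data of this kind satisfying these bounds. Each segment contains some $J_c$, since $D$ is separated.

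An end of $J_c$ is \emph{free} if it is not an end of a segment. Two consecutive intervals form a \emph{tight pair} if there is at most one row between them. Consider a free end which does not face the other member of a tight pair. The adjacent wild row is called a \emph{witness} of $J_c$. Different ends have different witnesses.

Given an order of the rows and a sequence $(x_j)$, we can follow the values of the $J_c$: reflect the value of $J_c$ about $b(j)$ whenever the picked row is less than all the rows of $J_c$. We call the order and the sequence a \emph{realization} of the plan if the following hold.
\begin{enumerate}[(R1)]
\item When a row of $J_c$ is picked, the output is the value of $J_c$.
\item When a witness of $J_c$ is picked, the output differs from the value of $J_c$ in both coordinates.
\item For each tight pair, at least $N/5$ of the links $j\le N/2$ test a coordinate in which the values of the two intervals differ.
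\end{enumerate}
A sparse $w$ gives a realization of its plan. Indeed, (R1) is clear, and (R2) follows from \eqref{eqchange}. For (R3), the difference of the values of two adjacent runs is nonzero, and changes only by a sign. If there is one row between them, then by \eqref{eqchange} the difference is $\pm((x,x)+(x',-x'))$ before this row is picked, and $\pm((x,x)-(x',-x'))$ afterwards, for some fixed $x,x'\ne0$. In each period, at least every second link counts.

An order of the rows is \emph{balanced} if each interval of $\ell$ rows has at least $\ell t/(2N)$ rows among the last $t$ picks, whenever $N\log^2N/\ell\le t\le N$. By the Chernoff bound for the hypergeometric distribution, the order is balanced except with negligible probability. Let
\[
\gamma(\ell)=\max\Big(\frac{\log^2N}{\ell},\frac{n_*}N\Big).
\]

\begin{lemma}\label{lemplan}
For any plan, the probability that the order is balanced and extends to a realization is at most $C^q\prod\gamma(\ell_c)$. The product has one factor for each free end of each $J_c$, and $C$ depends only on $p$.
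\end{lemma}
\begin{proof}
Let $\nu\le2q$ be the number of witnesses. Give each witness of $J_c$ the weight $z_c=2/(N\gamma(\ell_c))$. The sum $z$ of the weights of all witnesses is at most $4q/n_*=o(1)$.

Take a uniformly random order of the non-witness rows. Insert the witnesses into its \emph{slots}, that is, between consecutive rows or at the two ends, and choose $(x_j)$. The weight of the result is the product of the weights of the inserted witnesses. Since $1/N!\le(2/N)^\nu/(N-\nu)!$, the probability in the lemma, divided by the product of the factors $\gamma(\ell_c)$ of the witnesses, is at most the expected total weight of the balanced realizations obtained in this way.

We condition on the places of the non-witness wild rows, and build the realization from left to right. For each slot, we choose a string of witnesses, reveal the next row, and choose the entries $x_j$ on the links of the slot. For an upper bound, we allow each witness to be used any number of times. If one of the two rows at link $j$ is not wild, then (R1) determines $x_j$. This is clear for the first row. For the second row, note that an entry equals $x_j$ after being reflected about $x_j$ if and only if it did so before. At any other link there are at most $p$ choices.

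Call a slot \emph{clean} if it lies between two non-wild rows. A slot which is not clean contributes at most $1+O(z)$, with an additional factor $p$ if it lies between two wild rows. There are $O(n_*)$ such slots. By \eqref{eqpairs} and $n_*^2/N=o(q)$, the expectation of the product of these contributions is $e^{O(q)}$.

At a clean slot, the entry $x_j$ of the first link is already known. Call $c$ \emph{blocked} if the tested coordinate of the value of $J_c$ differs from $x_j$. Let $\kappa_c$ be the proportion of the unused non-wild rows which lie in $J_c$. If the string is empty, then by (R1) the next row cannot be in a blocked interval. If the string is non-empty, then by (R2) its first element is a witness of a blocked interval. So the slot contributes at most
\begin{equation}\label{eqslot}
1-\sum_{c\text{ blocked}}\kappa_c+\sum_{c\text{ blocked}}2z_c\sum_{t\ge0}(pz)^t\le\exp\Big(-\sum_{c\text{ blocked}}(\kappa_c-4z_c)\Big).
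\end{equation}
Call the slot \emph{early} for $c$ if at least $N\log^2N/\ell_c$ non-witness rows are unused. In a balanced order, $\kappa_c\ge\ell_c/(2N)$ at such a slot, so we discard any partial construction which violates this. As $z_c\le2\ell_c/(N\log^2N)$, we get $\kappa_c-4z_c\ge\rho/(4N)$ at early slots. The sum of $4z_c$ over the slots which are not early for $c$ is at most $9$.

Now multiply the weight by $e^{\rho/(4N)}$ for each clean slot and each $c$ which is blocked and early there. By \eqref{eqslot}, the expected total weight is still $e^{O(q)}$. Suppose that there are $u$ tight pairs. By (R3), each of them has a blocked member at no fewer than $N/6$ clean early slots. An interval is in at most two tight pairs. So the weight of each realization was multiplied by at least $e^{u\rho/48}\ge N^{2u}$. Since $\gamma\ge1/N$, this supplies the factors of the $2u$ free ends without a witness.
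\end{proof}

\begin{lemma}\label{lemsparse}
With probability $1-o(1)$, there is no nonzero sparse $w\in\mathcal{C}_{\FF_p}(D)$.
\end{lemma}
\begin{proof}
Call a segment \emph{trivial} if it is one of the $J_c$. We first sum the bound of Lemma~\ref{lemplan} over the plans with a non-trivial segment. Below, $\Lambda$ denotes powers of $\log N$ whose exponents do not depend on $C_0$. We have $\gamma(\ell)\le1$ for $\ell\ge\rho$, and $\gamma(\ell)\le\Lambda(1/\ell+q\rho/N)$.

Fix $\rho$ and $q$. There are $e^{O(q)}$ ways to choose the trivial segments, the number of intervals in each segment, the index of a longest interval in each segment, the indices with $\ell_c\ge M\rho$, and the initial values. In a non-trivial segment, the intervals other than the first, the last and the longest one are called \emph{ordinary}.

The intervals cut the non-trivial segments into $n'$ possibly empty gaps. Here $q=O(n')$, and $n'$ is at most the number of ordinary intervals plus four for each non-trivial segment. The total length of the gaps is less than $n_*$, so their lengths can be chosen in at most $(\Lambda\rho)^{n'}$ ways. The plan is then determined by the lengths of the intervals other than the longest one in each segment. As $\sum_c\ell_c\le N$, we may insert a factor $e^{-q\ell_c/N}$ for each $c$, at a total cost of $e^q$. The contributions are as follows.
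\begin{itemize}
\item An ordinary interval has two free ends. If its length is required to be at least $x\in\{\rho,M\rho\}$, then together with one gap it contributes
\[
\Lambda\rho\sum_{\ell\ge x}e^{-q\ell/N}\gamma(\ell)^2\le\Lambda\Big(\frac\rho x+\frac{q\rho^3}N\Big)\le\Lambda\frac\rho x.
\]
\item A first or last interval which is not the longest has a free end. It contributes at most $\sum_{\ell\ge\rho} e^{-q\ell/N}\gamma(\ell)\le\Lambda\rho$.
\item The longest interval of a non-trivial segment has a free end, and its length is at least $N/(2q\log N)$. It contributes at most $\Lambda q\rho/N\le\Lambda N^{-0.29}$.
\end{itemize}
So apart from its ordinary intervals and their gaps, a non-trivial segment contributes at most $\Lambda\rho^6N^{-0.29}\le N^{-0.22}$. At least $q/2-O(r)$ ordinary intervals have $x=M\rho$. The total is therefore at most $N^{-0.22}\Lambda^qM^{-q/2+O(r)}$. Choose $C_0$ so that $M\ge4\Lambda^2$. Summing over $q$ and $\rho$, we get $O(N^{-0.2})$.

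It remains to consider the case when each segment is a run. There are $O(1)$ such sequences $y$, so we fix one. It is not constant, since otherwise all outputs would be equal, and \eqref{eqpetal} would give $w=0$. With probability $1-o(1)$, no defective row is picked in the first $\sqrt N$ steps, in the last step, or right after another defective row.

Suppose that two consecutive segments have different values. Then during the first $\sqrt N$ steps, at least every second link forbids picking from one of them. Each segment has at least $N/(2\log N)$ unused rows, so the probability of surviving these steps is $o(1)$. Otherwise, all the segments have the same value $v$. Consider the first step $j$ whose output is not $v$. It picks a defective row. Link $j-1$ forces one coordinate of $b(j)$ to agree with $v$. The next row has value $v$ before step $j$, so link $j$ forces the same for the other coordinate. This is a contradiction.
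\end{proof}

\textbf{Finishing the proof of Theorem~\ref{thmequi}:}

We may assume that $\eta\le1/15$. Apply Lemma~\ref{lemwindow} over $R$, and over $\FF_p$ for each $p\mid Q$, with $\eta/2$ in place of $\eta$. Apply also Lemma~\ref{lemthin} and Lemma~\ref{lemsparse} for these primes. Let $w\in\mathcal{C}_R(D)$ be nonzero modulo each of them.

In each window, $w\bmod p$ is thin or has $\eta/2$-uniform jumps. Consecutive windows differ in $O(r+1)$ sites, so the same alternative holds in all windows. If it were the first one, then $w\bmod p$ would be sparse and nonzero, which we excluded. So $w$ is not thin modulo any $p\mid Q$ in any window. As it is not bad either, its jumps are $\eta/2$-uniform over $R$ in all windows. Disjoint windows cover all but $o(N)$ sites, and the theorem follows.

\section{The limit law -- The proof of Theorem~\ref{thm1} and Theorem~\ref{thm2}}

\subsection{Symmetric matrices with a prescribed diagonal}

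Let $\mu_{p,e}$ be the law of $G/p^eG$, where $G$ has law $\mu_p$. By the theorem of~\cite{cklpw} quoted in the introduction, it is the limit law of the cokernel of a uniformly random symmetric matrix over $\ZZ/p^e\ZZ$.

\begin{lemma}\label{lemmatrix}
Fix an odd prime $p$, and integers $e\ge1$ and $j\ge0$. Let $A$ be a symmetric $(j+t)\times(j+t)$ matrix over $\ZZ/p^e\ZZ$. Assume that its diagonal and its first $j$ rows are deterministic, and the other entries above the diagonal are independent and uniform. Assume also that the first $j$ rows, restricted to the first $j+\lfloor t/10\rfloor$ columns, are linearly independent modulo $p$. Then the cokernel of $A$ converges in distribution to $\mu_{p,e}$ as $t\to\infty$, uniformly in the deterministic entries.
\end{lemma}
\begin{proof}
Let $A_i$ be the upper left corner of size $j+i$, and let $c_i$ be its corank modulo $p$. Always $c_{i+1}\le c_i+1$. Suppose that $i\ge\lfloor t/10\rfloor$ and $c_i>0$. By the assumption on the first rows, a nonzero kernel vector of $A_i$ modulo $p$ has a nonzero entry outside the first $j$ coordinates. So with probability at least $2/3$, the next column is not orthogonal to it, and then $c_{i+1}=c_i-1$. We start from a corank at most $j+t/10$, and the drift is at most $-1/3$. Hence, with probability $1-o(1)$, there is an $i$ with $\lfloor t/10\rfloor\le i\le 0.6t$ and $c_i=0$. Take the first such $i$, and condition on $A_i$.

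The cokernel of $A$ is that of the Schur complement $A'-Y^TA_i^{-1}Y$, where $Y$ and $A'$ are the upper right and lower right blocks. Given $Y$, its entries above the diagonal are independent and uniform. Its diagonal entries depend on different columns of $Y$. Each is a quadratic polynomial $F$ in $i$ uniform variables. The matrix of the quadratic part has rank at least $i-j$ modulo $p$, as up to sign it is obtained from $A_i^{-1}$ by deleting $j$ rows and $j$ columns. Squaring the character sum gives $|\EE\chi(F)|^2\le p^{-(i-j)}$ for each nontrivial character $\chi$. So the Schur complement is within total variation distance $O(tp^{-(i-j)/2})=o(1)$ of a uniform symmetric matrix, and its size is at least $0.4t$.
\end{proof}

\subsection{Exchanging consecutive heights}

Let $\mathcal{V}_R=\{w:\beta\in\Od(\sigma)\}$. By \eqref{eqw}, the map $w\mapsto\beta$ is a bijection onto the vectors with $f_N(\beta)=0$. So $\mathcal{V}_R$ is a free $R$-module of rank $|\mathcal{S}|$, with coordinates $(f_m(\beta))_{m\in\mathcal{S}}$. For $w\in\mathcal{V}_R$ and $m\in\mathcal{S}$, we write $u_m(w)=f_m(\alpha)$ and $d_m(w)=d_m(\alpha)$. By \eqref{eqiso}, for all $w,w'\in\mathcal{V}_R$,
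\begin{equation}\label{eqlagr}
\sum_{m\in\mathcal{S}}\big(u_m(w)d_m(w')-d_m(w)u_m(w')\big)=0.
\end{equation}

For $I\subset\mathcal{S}$, let $\sigma^I$ be obtained by exchanging $\sigma_m$ and $\sigma_{m+1}$ for all $m\in I$. If $I$ is independent of $\sigma$, then $\sigma^I$ is uniform. The exchanges do not affect $\mathcal{V}_R$. By Lemma~\ref{lemalt}(b), there are signs $\epsilon_m$, depending only on $\sigma$ and $m$, such that the group $\mathcal{C}_R(\emptyset)$ of the ordering $\sigma^I$ is
\begin{equation}\label{eqswap}
\{w\in\mathcal{V}_R:u_m=\epsilon_md_m\text{ for }m\in I,\ u_m=0\text{ for }m\notin I\}.
\end{equation}

Let $Z_p=\mathcal{C}_{\FF_p}(\emptyset)$. By Theorem~\ref{thmequi} with $\eta=1/15$, with probability $1-o(1)$,
\begin{equation}\label{eqvisible}
\text{each nonzero $w\in Z_p$ has $d_m(w)\ne0$ for at least $60\%$ of the sites $m$.}
\end{equation}

\begin{lemma}\label{lemtight}
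For every $n\ge0$, we have $\limsup_{N\to\infty}\PP(\dim Z_p>n)\le(5/6)^{n}$.
\end{lemma}
\begin{proof}
Let $c=\dim Z_p$, and let $c'$ be the dimension after an exchange at a uniformly random site $m$. They have the same law, and $c'\le c+1$. Suppose that $d_m(w')\neq0$ for some $w'\in Z_p$. By \eqref{eqlagr}, each $w$ in \eqref{eqswap} has $u_m(w)=0$. So the new space is the kernel of $d_m$ on $Z_p$, and $c'=c-1$. Using \eqref{eqvisible}, we obtain
\[
0=\EE\big[(c'-n)_+-(c-n)_+\big]\le-\tfrac15\PP(c>n)+\PP(c=n)+o(1).
\]
Thus $\PP(c>n)\le\frac56\PP(c\ge n)+o(1)$, and the lemma follows by induction.
\end{proof}

\subsection{Finishing the proofs}

Let $Q=\prod_{p\in P}p^{e_p}$, and fix $\varepsilon>0$. Let $J$ be a set of $r_0$ independent uniform sites. By Lemma~\ref{lemtight} and \eqref{eqvisible}, we can fix $r_0$ so large that, with probability at least $1-\varepsilon-o(1)$, the map $(d_m)_{m\in J}$ is injective on $Z_p$ for all $p\in P$. We work on this event. Choose $J_p\subset J$ such that $(d_m)_{m\in J_p}$ is an isomorphism from $Z_p$ to $\FF_p^{J_p}$. Define
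\[
u^{(p)}_m=u_m-\mathbf{1}(m\in J_p)\,d_m.
\]
Suppose that $w\in\mathcal{V}_{\FF_p}$ and $u^{(p)}(w)=0$. Pairing $w$ with $Z_p$ in \eqref{eqlagr} shows that $u_m(w)=0$ for $m\in J_p$. So $w\in Z_p$, and $d_m(w)=0$ for $m\in J_p$, which gives $w=0$. Therefore, $u^{(p)}$ is an isomorphism from $\mathcal{V}_{\ZZ/p^{e_p}\ZZ}$ to $(\ZZ/p^{e_p}\ZZ)^{\mathcal{S}}$. By the Chinese remainder theorem, there is a matrix $B\in R^{\mathcal{S}\times\mathcal{S}}$ such that
\[
d=Bu^{(p)}\quad\text{on }\mathcal{V}_{\ZZ/p^{e_p}\ZZ},\text{ for all }p\in P.
\]
By \eqref{eqlagr}, $B$ is symmetric.

For distinct sites $l,l'\notin J$, take $w\in\mathcal{V}_R$ with $u^{(p)}(w)\equiv e_l-e_{l'}\pmod{p^{e_p}}$ for all $p\in P$. It lies in $\mathcal{C}_R(J\cup\{l,l'\})$, it is nonzero modulo each $p\in P$, and its jumps are $B_{ml}-B_{ml'}$. For uniform $l,l'$, the set $J\cup\{l,l'\}$ is separated with probability $1-o(1)$. So Theorem~\ref{thmequi}, applied for every $\eta$, shows that
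\[
\Delta=\max_{\chi\ne1}\EE_{l,l'}\big|\EE_m\chi(B_{ml}-B_{ml'})\big|^2
\]
tends to $0$ in probability. Here $\chi$ runs over the characters of $R$, and the averages are over uniform sites. As in the theory of quasirandom graphs~\cite{cgw}, two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{eqquasi}
\big|\EE_{l,m}\chi(B_{lm})F(l)F'(m)\big|\le\Delta^{1/4}
\end{equation}
for $\chi\ne1$ and all functions $F,F'$ bounded by $1$.

Fix a large $t$, and let $I=\{l_1,\dots,l_t\}$ consist of independent uniform sites. With probability $1-o(1)$, they are distinct and outside $J$. The \emph{type} of a site $l$ is $(\epsilon_l,B_{ll},(B_{ml})_{m\in J})$. Condition on $\sigma$ and $J$. Consider the expectation of a product of characters of the entries $B_{l_il_{i'}}$, $i<i'$, and of indicators of the types of the $l_i$. If one of the characters is nontrivial, then we fix all the sites except the two involved in it, and \eqref{eqquasi} bounds the expectation by $\Delta^{1/4}$. By Fourier inversion, up to an error $O_{t,r_0}(\Delta^{1/4})$ in total variation, these entries are uniform, independent of each other, and independent of the types.

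In the coordinates $u^{(p)}$, the $p$-part of \eqref{eqswap} consists of the vectors supported on $J_p\cup I$ which lie in the kernel of the symmetric matrix
\[
A^{(p)}=(B_{ml})_{m,l\in J_p\cup I}+\operatorname{diag}\big((1)_{m\in J_p},(-\epsilon_l)_{l\in I}\big)\pmod{p^{e_p}}.
\]
This kernel is isomorphic to the cokernel of $A^{(p)}$. Given $\sigma$ and $J$, the types determine the diagonal of $A^{(p)}$ and its rows indexed by $J_p$.

We check the rank assumption of Lemma~\ref{lemmatrix}. A nonzero linear combination of the rows of $B\bmod p$ indexed by $J_p$ is the sequence of jumps of a nonzero element of $\mathcal{C}_{\FF_p}(J)$. By Theorem~\ref{thmequi}, with probability $1-o(1)$, each such combination is nonzero on at least $60\%$ of the sites. So the assumption fails with probability at most $p^{r_0}0.4^{\lfloor t/10\rfloor}+o(1)$.

Uniform elements of $R$ have independent reductions modulo the $p^{e_p}$. Thus, by Lemma~\ref{lemmatrix}, the law of the group \eqref{eqswap} is within total variation distance $2\varepsilon+o(1)$ of $\prod_{p\in P}\mu_{p,e_p}$, provided that $t$ is large enough. But $\sigma^I$ is uniform, so by Lemma~\ref{lemcol}, this group has the same law as $\Hom(H_N,R)\cong H_N/QH_N$. As $\varepsilon$ was arbitrary, $H_N/QH_N$ converges in distribution to $\prod_{p\in P}\mu_{p,e_p}$.

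Choose $e_p$ so that $p^{e_p-1}G_p=0$. Then $H_{N,p}\cong G_p$ if and only if $H_N/p^{e_p}H_N\cong G_p$. Theorem~\ref{thm1} follows.

The knot $\mathcal{K}_N$ is $p$-colorable if and only if $H_{N,p}\ne0$, so part (a) of Theorem~\ref{thm2} is a special case. For any finite $P$, the probability that $\mathcal{K}_N$ is not $p$-colorable for any $p\in P$ has a limit which is at most $\prod_{p\in P}(1-1/p)$. This can be made arbitrarily small, which gives part (b).

\medskip

\textbf{Open question:}

Theorem~\ref{thm1} concerns a fixed finite set of primes. Does the probability that $H_N$ is cyclic converge to $\prod_{p>2}\prod_{i\ge1}(1-p^{-1-2i})$, as the measures $\mu_p$ suggest?

\end{document}
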